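\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Quat}{\mathbb{H}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ipr}[2]{\langle #1,#2\rangle}
\newcommand{\conj}[1]{\overline{#1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\real}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}

\begin{document}

\title[Lines with two or three points]{Lines with two or three points over the complex numbers and quaternions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show by one short, self-contained argument that every finite noncollinear set in the complex or quaternionic affine plane meets some line in exactly two or three points. This contains three of the four incidence theorems of Solymosi and Swanepoel, with the bound $3$ in place of their $5$, $24$ and $5$, and it makes no use of the kissing number of $\R^4$. We also shorten the proof of their remaining theorem, on complex grids.
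\end{abstract}

\maketitle

\section{Introduction}
Call a line a \emph{connecting line} of a set $S$ if it contains at least two points of $S$. By the Sylvester-Gallai theorem, a finite noncollinear subset of $\R^2$ has a connecting line with only two points. Over the complex numbers $\C$ this fails, but Hirzebruch's inequality \cite{Hirzebruch} supplies a connecting line with at most $3$ points. Solymosi and Swanepoel \cite{SS} obtained the bound $5$ in an elementary way, using Kelly's shortest distance argument \cite{Coxeter}. Over the quaternions $\Quat$ they obtained the bound $24$. That result rests on Musin's difficult theorem \cite{Musin} that the kissing number of $\R^4$ is $24$.

Both of their theorems are contained in the following one. Its proof uses only Hadamard's determinant inequality, compactness, one derivative and a sum of squares.

\begin{theorem}\label{main}
Let $\K$ be $\C$ or $\Quat$. Every finite noncollinear set $S\subset\K^2$ has a connecting line with at most $3$ points of $S$.
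\end{theorem}

The number $3$ is best possible. The nine inflection points of a smooth complex cubic have exactly three points on each connecting line, and this remains true when $\C^2$ is regarded as a subset of $\Quat^2$. We have not found the quaternionic case of Theorem~\ref{main} in the literature.

The closest earlier work is that of de Borbon and Panov \cite{dBP} and of Kroeker and Lund \cite{KL}, who prove Langer's strengthening \cite{Langer} of Hirzebruch's inequality over $\C$. We owe our plan to them: represent the points by evenly spread unit vectors, and apply the Welch bound \cite{Welch} on each connecting line. Related normalisations were used earlier for Sylvester-Gallai problems in \cite{DSW, DGOS}.

The substantial step in this plan is to show that the vectors can be spread evenly. In \cite{dBP} this is taken from the Kempf-Ness theorem. In \cite{KL} it is a consequence of Barthe's theorem \cite{Barthe}, reproved there in an appendix; see also Forster \cite{Forster}. Our simplification is to do without any such theorem. We maximise a standard function, essentially Tyler's likelihood \cite{Tyler}. In a counterexample to Theorem~\ref{main} every line contains less than a third of the points, and this is just what is needed for Hadamard's inequality alone to show that the maximum exists. The resulting proof is the same for $\C$ and $\Quat$.

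The other two theorems of \cite{SS} concern grids. The complex one is as follows, and we give its original proof a shorter ending.

\begin{theorem}[\cite{SS}]\label{complex-grid}
If $A,B\subset\C$ are finite and have at least two elements each, then some line contains exactly $2$ points of $A\times B$.
\end{theorem}

The quaternionic one was proved in \cite{SS} with the bound $5$. Since a grid is noncollinear, it is now a special case of Theorem~\ref{main}.

\begin{theorem}\label{quaternion-grid}
If $A,B\subset\Quat$ are finite and have at least two elements each, then some line contains exactly $2$ or $3$ points of $A\times B$.
\end{theorem}

\section{Proofs}
Scalars act on the left, and $\K^3$ has the inner product $\ipr{x}{y}=\sum_i x_i\conj{y_i}$. Put $d=\dim_\R\K$. For a $\K$-linear map $T\colon\K^3\to\K^3$, let $\norm{T}$ be its operator norm and let
\[ \delta(T)=\abs{\det\nolimits_\R T}^{1/d}, \]
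where the determinant is that of $T$ as a map of $\R^{3d}$. Then $\delta$ is continuous and multiplicative, and $\delta(tT)=t^3\delta(T)$ for $t>0$. Moreover,
\begin{equation}\label{hadamard}
\delta(T)\leq\norm{Tv}\qquad\text{if }\norm{T}=\norm{v}=1.
\end{equation}
This is Hadamard's inequality in a real orthonormal basis whose first $d$ vectors span $\K v$: their images have length $\norm{Tv}$, and the other images have length at most $1$.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $n=\abs{S}$, and suppose that every connecting line has at least $4$ points. Given a line $\ell$, join a point of $S\setminus\ell$ to each point of $S\cap\ell$. This shows that $n\geq1+3\abs{S\cap\ell}$. For $p\in S$, let $v_p\in\K^3$ be the vector $(p,1)$ scaled to unit length. A set of points is collinear exactly when its vectors lie in a proper subspace, so every proper subspace contains fewer than $n/3$ of the $v_p$.

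We claim that
\[ F(T)=\frac{\delta(T)^{n/3}}{\prod_{p\in S}\norm{Tv_p}} \]
has a maximum over the invertible maps $T$. As $F(tT)=F(T)$ for $t>0$, we may restrict to the compact sphere $\norm{T}=1$, and it suffices to show that $F(T)\to0$ as $T$ approaches a singular map $T_0$ on this sphere. The kernel of $T_0$ contains $m<n/3$ of the $v_p$. For these we use \eqref{hadamard}, while the other factors $\norm{Tv_p}$ have positive limits. Hence $F(T)=O\bigl(\delta(T)^{n/3-m}\bigr)\to0$, as required.

Fix a maximiser $T$ and put $u_p=Tv_p/\norm{Tv_p}$. For $q\in S$ and $t>0$, let $D_t$ multiply $\K u_q$ by $t$ and fix its orthogonal complement. Then $\delta(D_t)=t$, so
\[ \frac{F(D_tT)}{F(T)}=t^{n/3}\prod_{p\in S}\Bigl(1+(t^2-1)\abs{\ipr{u_p}{u_q}}^2\Bigr)^{-1/2}. \]
The derivative vanishes at $t=1$, which says that $\sum_{p\in S}\abs{\ipr{u_p}{u_q}}^2=n/3$. The term $p=q$ equals $1$. Therefore the mean of $\abs{\ipr{u_p}{u_q}}^2$ over all pairs of distinct points of $S$ is
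\begin{equation}\label{global}
\frac{n/3-1}{n-1}<\frac13.
\end{equation}

Now take a connecting line, with $k\geq4$ points. Their vectors lie in a two-dimensional subspace, so in an orthonormal basis of it we can write $u_p=(a_p,b_p)$. Since $\real(xy)=\real(yx)$ in $\K$,
\[ \abs{\ipr{u_p}{u_q}}^2=\abs{a_p}^2\abs{a_q}^2+\abs{b_p}^2\abs{b_q}^2+2\real\bigl(\conj{b_p}\,a_p\cdot\conj{a_q}\,b_q\bigr). \]
Summing over all $p$ and $q$ on the line gives
\[ \Bigl(\sum_p\abs{a_p}^2\Bigr)^2+\Bigl(\sum_p\abs{b_p}^2\Bigr)^2+2\Bigl\lvert\sum_p\conj{b_p}\,a_p\Bigr\rvert^2\geq\frac{k^2}{2}, \]
because the first two sums add up to $k$. So the mean of $\abs{\ipr{u_p}{u_q}}^2$ over the pairs of distinct points on this line is at least
\[ \frac{k^2/2-k}{k(k-1)}=\frac{k-2}{2(k-1)}\geq\frac13. \]
Each pair of distinct points lies on exactly one connecting line, so this contradicts \eqref{global}.
\end{proof}

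If only the bound $5$ over $\C$ is wanted, the shortest distance argument of \cite{SS} is still the quickest route, and its coordinate calculation can be removed altogether. Choose $p\in S$ and a connecting line $\ell\not\ni p$ with $\dist(p,\ell)$ least, and let $o$ be the foot of the perpendicular from $p$ to $\ell$. For distinct $q,r\in S\cap\ell$,
\[ \dist(p,\ell)\,\norm{q-r}=\abs{\det(p-r,\,q-r)}=\dist(q,pr)\,\norm{p-r}. \]
(The formula ``base times height'' holds in $\C^2$ because a unitary map moves the base to a coordinate axis and preserves $\abs{\det}$.) By minimality, $\norm{q-r}\geq\norm{p-r}>\norm{o-r}$, and likewise $\norm{q-r}>\norm{o-q}$. Thus any two points of $S\cap\ell$ subtend more than $60^\circ$ at $o$ in the Euclidean plane $\ell$, so there are at most $5$ of them.

\begin{proof}[Proof of Theorem~\ref{complex-grid}]
Suppose that no line contains exactly two points of $A\times B$. As in \cite{SS}, fix $b,b+z\in B$ at the greatest distance, and call an ordered pair $(a,a+w)$ of distinct elements of $A$ \emph{short} if $\abs{w}$ is least possible. For a short pair, the line through $(a,b)$ and $(a+w,b+z)$ contains a third point $(a+\lambda w,\,b+\lambda z)$ of the grid, where $\lambda\neq0,1$. The numbers $\abs{\lambda}$ and $\abs{1-\lambda}$ are at least $1$ by the choice of $w$, and at most $1$ by the choice of $z$. Hence $\lambda=e^{\pm i\pi/3}$. The two points $b+e^{\pm i\pi/3}z$ are $\sqrt3\,\abs{z}$ apart, so only one of them lies in $B$, and $\lambda$ is the same for all short pairs.

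Thus $(a,a+\lambda w)$ is short whenever $(a,a+w)$ is. Applying this three times and using $\lambda^3=-1$, we find that $(a,a-w)$ is short, and hence so is $(a-w,a)$. By induction $A$ contains $a-w,a-2w,\dots$, which is impossible in a finite set.
\end{proof}

\end{document}
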